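\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\backslash}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{On the unitarity of Arthur's Langlands elements for split real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
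\maketitle

\begin{abstract}
Arthur attached a canonical ``Langlands element'' to each unipotent parameter of a split real group, and conjectured that it is unitary. Hundley and Miller proved this for the exceptional groups by machine computation, the classical groups having been treated by M\oe glin and Arthur. We give a short proof for all split groups at once, with no classification and no computer. We clear the poles of a Borel Eisenstein series and apply one differential operator in the spectral variable. This operator annihilates separately each summand of the constant term that violates Langlands' square integrability criterion, so no cancellation between summands needs to be found.
\end{abstract}

\section{Introduction}

Arthur's conjectures \cite{A1,A2} organize the discrete automorphic spectrum of a reductive group $G$ into packets, and predict that the corresponding packets of representations of $G(\R)$ are unitary. The basic case is that of the ``unipotent'' packets. The full packets were defined later, in \cite{ABV}, but Arthur specified an $L$-packet that each of them must contain. Following Hundley and Miller \cite{HM}, we call its members \emph{Langlands elements}.

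For split groups, the unitarity of the spherical Langlands elements was completed by Miller \cite{Mi}, after work of M\oe glin \cite{Mo} and Kim \cite{Kim}. The main theorem of \cite{HM} covers the non-spherical ones as well, for Chevalley groups other than the spin and half-spin groups. Its proof quotes \cite{Mo,A3} for the classical groups. For the exceptional groups it lists the parameters, checks cancellations in constant terms of Eisenstein series by computer, and treats the remaining cases with the {\tt atlas} software. The unitarity of all Arthur packets for real groups is now known \cite{AIMV}. The unipotent case, however, is assembled from several long arguments, among them theta lifting for classical groups \cite{BMSZ}, Hodge theory \cite{DM}, and the computations of Adams, van Leeuwen, Miller, and Vogan for exceptional groups; see \cite[Theorem~1.0.5]{AIMV}. In the spherical case Hegde \cite{He} has recently found a uniform proof, based on ideas of Kazhdan and Okounkov \cite{KO}; see also \cite{DHO}.

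In this paper we give a short uniform proof of the whole theorem of \cite{HM}, with no groups excluded.

\begin{thm}\label{thm:main}
Let $G$ be a Chevalley group, or more generally a split connected reductive group over $\Q$. Then every Langlands element of every unipotent Arthur packet for $G(\R)$ is unitarizable.
\end{thm}

\noindent
The form in which we prove it is Theorem~\ref{thm:J}.

Like \cite{Mi,HM,He}, we obtain the inner product from square-integrable residues of Borel Eisenstein series. The constant term of such a series is a sum over the Weyl group, and one must show that the summands with bad exponents do not contribute. In those papers the summands are grouped into cosets and shown to cancel. Hundley and Miller expand the intertwining operators in Laurent series and verify the cancellation numerically. Hegde uses the explicit scalars by which the operators act on spherical vectors to write each coset sum as an integral in equivariant cohomology.

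Here we multiply the series by a product of linear forms that clears its poles, and then differentiate once along each of a certain set of roots. Each bad summand is a holomorphic multiple of an explicit polynomial, and the differential operator annihilates \emph{every} holomorphic multiple of that polynomial (Lemma~\ref{lem:key}). Square integrability therefore requires nothing about the intertwining operators except the location of their poles, and non-spherical vectors are no harder than spherical ones. Even in the spherical case this removes the equivariant localization from the proof in \cite{He}. Nonvanishing is read off from a single coefficient. No normalized local intertwining operators are needed.

Several ingredients are borrowed. The Chern class and highest weight arguments in Lemma~\ref{lem:key} are those of \cite[\S3]{He}, adapted to the centralizer of an involution. They have antecedents in \cite{KO} and in the $p$-adic theory \cite{KL,Re}. The use of a quadratic Dirichlet character, and of the top logarithmic term to detect nonvanishing, is taken from \cite{HM}. The reduction to distinguished parameters was proposed by Arthur \cite[pp.~43--44]{A2}. We assume no result of these papers. What we quote is the basic theory of principal series and Eisenstein series, and three classical theorems on algebraic groups, due to Borel, Mostow, and Steinberg. Each is stated where it is used.

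\section{Principal series}\label{sec:ps}

Let $G$ be a split connected reductive group over $\Q$ with center $Z$, and let $B=TN$ be a Borel subgroup, with $T$ a split maximal torus. Write $\Delta$ for the roots, $\rho$ for half the sum of the positive roots, $W$ for the Weyl group, and $w_\alpha$ for the reflection in $\alpha$. Put $\fa=X_*(T)\otimes\R$ and $\fa^*=X^*(T)\otimes\R$. The complex dual group $G^\vee$ has a maximal torus $T^\vee$ with Lie algebra $\fa^*_\C$ and character group $X_*(T)$, and its roots are the coroots $\alpha^\vee$. Let $K=\prod_vK_v$ be the standard maximal compact subgroup of $G(\A)$, and let $\fg$ be the complexified Lie algebra of $G(\R)$. Representations of $G(\R)$ are understood as $(\fg,K_\infty)$-modules. For $t\in T(\A)$ define $\log|t|\in\fa$ by $|t|^\lambda=e^{\la\lambda,\log|t|\ra}$.

Let $\chi=\prod_v\chi_v$ be a unitary character of $T(\Q)\bs T(\A)$ and let $\lambda\in\fa^*_\C$. We write $I(\lambda,\chi)$ for the space of smooth $K$-finite functions on $G(\A)$ satisfying
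\[
f(ntg)\ =\ \chi(t)\,|t|^{\lambda+\rho}f(g),\qquad n\in N(\A),\ t\in T(\A).
\]
Restriction to $K$ identifies these spaces for all $\lambda$, and holomorphy of vectors and operators always refers to this identification. A family of vectors is \emph{flat} if its restriction to $K$ is constant.

Locally it is convenient to vary the Borel subgroup. For $B'=TN'$, let $I_v(B',\lambda)$ be the representation unitarily induced from the character $\chi_v|\cdot|_v^\lambda$ of $B'(\Q_v)$, and let $N'_-$ be opposite to $N'$. The standard intertwining operator from $I_v(B',\lambda)$ to $I_v(B'',\lambda)$ is
\begin{equation}\label{Adef}
[A_v(B''|B')f](g)\ =\ \int_{(N''\cap N'_-)(\Q_v)}f(ng)\,dn .
\end{equation}
It converges absolutely, and is holomorphic and nonzero, provided that $\operatorname{Re}\la\lambda,\alpha^\vee\ra>0$ for all roots $\alpha$ that are positive for $B'$ and negative for $B''$ \cite[Ch.~VII]{Kn}, \cite[\S6.4]{Ca}. We use it only in this range. By Fubini's theorem, $A_v(B'''|B')=A_v(B'''|B'')A_v(B''|B')$ if no root changes sign twice along the sequence $B',B'',B'''$.

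\section{Unipotent parameters and Langlands elements}\label{sec:param}

Let $W_\R=\C^*\cup j\C^*$ be the Weil group of $\R$. A \emph{unipotent Arthur parameter} is a homomorphism
\[
\psi\ :\ W_\R\times SL(2,\C)\ \longrightarrow\ G^\vee
\]
that is trivial on $\C^*$ and algebraic on $SL(2,\C)$. Set
\[
\sigma=\psi(j),\qquad
e=d\psi\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right),\qquad
h=d\psi\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right),\qquad
\lambda_0=h/2 .
\]
Then $\sigma^2=1$, and $\sigma$ centralizes $\psi(SL(2,\C))$. After conjugation we may assume that $\sigma\in T^\vee$ and that $\lambda_0$ is a dominant element of $\fa^*$. Since $h$ is a commutator, $\lambda_0$ lies in the span of $\Delta$.

Let $\xi$ be the character of $\Q^*\bs\A^*$ attached to the nontrivial Dirichlet character modulo $4$. It is unramified at the odd primes, and $\xi_\infty$ is the sign character. From now on $\chi$ is the character of $T(\Q)\bs T(\A)$ defined by
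\begin{equation}\label{chidef}
\chi\circ\mu\ =\ \begin{cases}1&\text{if }\sigma^\mu=1,\\ \xi&\text{if }\sigma^\mu=-1,\end{cases}
\qquad \mu\in X_*(T)=X^*(T^\vee).
\end{equation}
Note that $\chi$ and $\sigma$ have the same stabilizer in $W$.

The Langlands parameter associated with $\psi$ sends $j$ to $\sigma$ and $z\in\C^*$ to $|z|^h$. It takes values in $T^\vee$, and corresponds to the character $\chi_\infty|\cdot|^{\lambda_0}$ of $T(\R)$. The \emph{Langlands elements} for $\psi$ are the members of its $L$-packet for $G(\R)$. To describe them, let $B^*\supset T$ be the Borel subgroup obtained from $B$ by reversing the signs of exactly those roots with $\la\lambda_0,\alpha^\vee\ra\ne0$, and put
\begin{equation}\label{Jdef}
J(\psi)\ =\ A_\infty(B^*|B)\,I_\infty(B,\lambda_0).
\end{equation}
Let $L$ be the standard Levi subgroup whose roots are those orthogonal to $\lambda_0$. The representation of $L(\R)$ induced from $\chi_\infty$ is a finite direct sum of irreducible tempered representations $\tau_i$. By induction in stages, $A_\infty(B^*|B)$ is the direct sum of the operators that define the Langlands quotients for the data $(L,\tau_i,\lambda_0)$. These quotients form the $L$-packet, by its construction in \cite[\S3]{L2}. Thus $J(\psi)$ is a finite direct sum of irreducible representations, and they are exactly the Langlands elements. Theorem~\ref{thm:main} is therefore equivalent to the following.

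\begin{thm}\label{thm:J}
For every split connected reductive group $G$ and every unipotent Arthur parameter $\psi$, the quotient $J(\psi)$ of the principal series $I_\infty(B,\lambda_0)$ is unitarizable.
\end{thm}

\subsection{Reduction to distinguished parameters}\label{sec:dist}

Call $\psi$ \emph{distinguished} if its image lies in no proper Levi subgroup of $G^\vee$. Suppose that $\psi$ is not distinguished. After conjugation it comes from a parameter $\psi'$ of a proper Levi subgroup $G'\supset T$, still with $\sigma\in T^\vee$ and $\lambda_0\in\fa^*$. Choose $x\in\fa^*$ so that the roots of $G'$ are those with $\la x,\alpha^\vee\ra=0$, and choose a regular $y\in\fa^*$. For $a,b\in\fa^*$, let $B(a,b)$ be the Borel subgroup whose roots are the $\alpha$ for which $(\la a,\alpha^\vee\ra,\la b,\alpha^\vee\ra,\la y,\alpha^\vee\ra)$ is lexicographically positive. Consider
\[
B_1=B(\lambda_0,x),\qquad B_2=B(x,\lambda_0),\qquad B_3=B(x,-\lambda_0),\qquad B_4=B(-\lambda_0,x).
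\]
Since $\lambda_0$ is dominant for $B_1$, we may take $B=B_1$ in (\ref{Jdef}), and then $B^*=B_4$.

A root orthogonal to $\lambda_0$ has the same sign for all four groups. A root with $\la\lambda_0,\alpha^\vee\ra>0$ has signs $(+,+,+,-)$, $(+,+,-,-)$, or $(+,-,-,-)$, according as $\la x,\alpha^\vee\ra$ is positive, zero, or negative. Hence at $\lambda_0$ we have a factorization into convergent integrals
\[
A_\infty(B_4|B_1)\ =\ A_\infty(B_4|B_3)\,A_\infty(B_3|B_2)\,A_\infty(B_2|B_1).
\]
Both $B_2$ and $B_3$ lie in the parabolic subgroup $P$ defined by $x$, whose Levi factor is $G'$. Moreover $\lambda_0$ is dominant for $B_2\cap G'$, and $B_3\cap G'=(B_2\cap G')^*$. The middle operator is thus induced from the operator defining $J(\psi')$, and its image is $\Ind_{P(\R)}^{G(\R)}J(\psi')$. It follows that $J(\psi)$ is a subquotient of this representation, and so is unitarizable if $J(\psi')$ is. By induction on $\dim G$, we may assume that $\psi$ is distinguished.

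\subsection{Reduction to groups with connected center}\label{sec:center}

Embed $G$ in $\widetilde G=(G\times T)/\{(z,z^{-1}):z\in Z\}$, a split group whose center is a torus. Dually there is a surjection $\widetilde G^\vee\to G^\vee$ whose kernel is a central torus $S$. Since $SL(2,\C)$ is simply connected and has no nontrivial characters, $\psi|_{SL(2,\C)}$ lifts uniquely to $\widetilde G^\vee$. By uniqueness, this lift is centralized by any lift $\tilde\sigma$ of $\sigma$. Every element of $S$ is a square, so we can choose $\tilde\sigma$ with $\tilde\sigma^2=1$. We obtain a unipotent parameter $\tilde\psi$ lifting $\psi$, which is distinguished because $\psi$ is.

The groups $G$ and $\widetilde G$ have the same flag variety and the same unipotent subgroups. Restriction of functions therefore identifies their principal series and the operators (\ref{Adef}), so $J(\psi)$ is the restriction of $J(\tilde\psi)$ to $G(\R)$. Accordingly, \emph{we assume from now on that $\psi$ is distinguished and that $Z$ is connected.}

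For $i=0,1$ define
\begin{equation}\label{Deltai}
\Delta_i\ =\ \{\alpha\in\Delta\ :\ \la\lambda_0,\alpha^\vee\ra=i\ \text{ and }\ \sigma^{\alpha^\vee}=1\}.
\end{equation}
Then $\Delta_0$ is a root system, and $\Delta_1$ consists of positive roots. Let $W_0\subset W$ be the Weyl group of $\Delta_0$. It fixes $\lambda_0$ and $\sigma$, and so permutes $\Delta_1$. Because $Z$ is connected, the derived group of $G^\vee$ is simply connected. Steinberg's connectedness theorem \cite[Theorem~8.1]{St} then says that the centralizer of any $s\in T^\vee$ is connected, so that the stabilizer of $s$ in $W$ is generated by the $w_\alpha$ with $s^{\alpha^\vee}=1$. Taking $s=\sigma\exp(\lambda_0)$ gives
\begin{equation}\label{stab}
W_0\ =\ \{w\in W\ :\ w\lambda_0=\lambda_0\ \text{ and }\ w\chi=\chi\}.
\end{equation}

\section{Eisenstein series}\label{sec:eis}

By a \emph{section} we mean a family $f_\nu\in I(\lambda_0+\nu,\chi)$, $\nu\in\fa^*_\C$, that is a finite sum of flat families multiplied by polynomials in $\nu$. The action of an element of $\fg$ on restrictions to $K$ is affine in $\nu$, so the sections form a $(\fg,K_\infty)$-module. The Eisenstein series and the global intertwining operators $M(w,\lambda,\chi):I(\lambda,\chi)\to I(w\lambda,w\chi)$ are the meromorphic continuations of
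\[
E(f_\nu,g)=\sum_{\gamma\in B(\Q)\bs G(\Q)}f_\nu(\gamma g),\qquad
[M(w,\lambda,\chi)f](g)=\int_{(N\cap wN_-w^{-1})(\A)}f(w^{-1}ng)\,dn .
\]
They satisfy
\begin{gather}
\int_{N(\Q)\bs N(\A)}E(f_\nu,ng)\,dn\ =\ \sum_{w\in W}[M(w,\lambda_0+\nu,\chi)f_\nu](g),\label{const}\\
M(w'w,\lambda,\chi)\ =\ M(w',w\lambda,w\chi)\,M(w,\lambda,\chi)\qquad\text{for all }w,w'\in W\label{cocycle}
\end{gather}
\cite[II.1.7, IV.1.10]{MW}. The series is \emph{concentrated on $B$}, meaning that its cuspidal component along every other standard parabolic subgroup is zero. We need two more standard facts from Langlands' theory \cite{L1}.

\begin{enumerate}
\item[(E1)] \emph{The singularities of the series are those of its constant term.} Let $q$ be a polynomial such that $q(\nu)M(w,\lambda_0+\nu,\chi)$ is holomorphic at $\nu=0$ for all $w$. Then $q(\nu)E(f_\nu,\cdot)$ is holomorphic at $\nu=0$, with values in the smooth functions of uniform moderate growth. Its Taylor coefficients are automorphic forms concentrated on $B$, and their formation commutes with constant terms and with the action of $(\fg,K_\infty)$. See \cite[I.4.10, IV.1.9]{MW}.\footnote{The series is meromorphic with values in that space, with singularities along hyperplanes \cite[\S2.3]{BL}. The leading coefficient of $qE$ along a polar hyperplane through $0$ would have no nonzero cuspidal component, and so would vanish \cite[I.3.4]{MW}. If $z$ in the center of $U(\fg)$ acts on $I(\lambda,\chi)$ by $z(\lambda)$, then $(z-z(\lambda_0))^{m+1}$ annihilates the Taylor coefficients of order $m$.}

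\item[(E2)] \emph{Langlands' criterion} \cite[I.4.11]{MW}. Call an element $\lambda$ of the real span of $\Delta$ \emph{negative} if $\la\lambda,\varpi^\vee\ra<0$ for every fundamental coweight $\varpi^\vee$. Let $\phi$ be an automorphic form with unitary central character, concentrated on $B$. Suppose that its constant term at $tk\in T(\A)K$ is a finite sum of terms $\chi'(t)|t|^{\lambda+\rho}C(\log|t|,k)$, with $\chi'$ a unitary character, $\lambda$ negative, and $C$ polynomial in its first argument. Then $|\phi|$ is square integrable on $Z(\A)G(\Q)\bs G(\A)$.
\end{enumerate}

\section{Poles and values of intertwining operators}\label{sec:int}

Let $\alpha$ be a simple root and let $\chi'\in W\chi$. Pulling back along the homomorphism $SL_2\to G$ attached to $\alpha$ turns $M(w_\alpha,\lambda,\chi')$ into the intertwining operator for $SL_2$ with parameter $s=\la\lambda,\alpha^\vee\ra$ and character $\eta=\chi'\circ\alpha^\vee\in\{1,\xi\}$. The following properties of that operator are classical.

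\begin{enumerate}
\item[(E3)] It is holomorphic at every real $s\ge0$, except for a simple pole at $s=1$ when $\eta=1$. When $\eta=1$, its value at $s=0$ is the scalar $-1$.
\end{enumerate}

\noindent
Indeed, for $\operatorname{Re}s>0$ it acts on a pure tensor by finitely many convergent local integrals, times a ratio $L(s,\eta)/L(s+1,\eta)$ of partial $L$-functions. It is holomorphic on the unitary axis \cite[IV.3.12]{MW}. For $s=0$ and $\eta=1$ the principal series of $SL_2(\A)$ is irreducible, so the operator is a scalar. On the spherical vector this scalar is $\lim_{s\to0}\zeta^*(s)/\zeta^*(s+1)=-1$, where $\zeta^*$ is the completed zeta function.

For $w\in W$ define polynomials on $\fa^*_\C$ by
\begin{equation}\label{qdef}
q(\nu)=\prod_{\alpha\in\Delta_1}\la\nu,\alpha^\vee\ra,\qquad
q_w^+(\nu)=\prod_{\alpha\in\Delta_1,\ w\alpha>0}\la\nu,\alpha^\vee\ra,\qquad
q_w^-(\nu)=\prod_{\alpha\in\Delta_1,\ w\alpha<0}\la\nu,\alpha^\vee\ra .
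\end{equation}
Thus $q=q_w^+q_w^-$, and $q$ is $W_0$-invariant. Let $w_*\in W$ be the element with $w_*^{-1}Bw_*=B^*$.

\begin{lem}\label{lem:int}
1) For every $w\in W$, the operator $q_w^-(\nu)M(w,\lambda_0+\nu,\chi)$ is holomorphic at $\nu=0$.

2) For $u\in W_0$, the operator $M(u,\lambda,\chi)$ is holomorphic at $\lambda_0$, with value $\sgn(u)$.

3) Let $R$ be the value of $q(\nu)M(w_*,\lambda_0+\nu,\chi)$ at $\nu=0$. There is a vector $f^\infty$ in the restricted tensor product $\bigotimes_{p<\infty}I_p(B,\lambda_0)$ such that, for all $\varphi\in I_\infty(B,\lambda_0)$,
\[
R(\varphi\otimes f^\infty)=0\quad\Longrightarrow\quad A_\infty(B^*|B)\varphi=0 .
\]
\end{lem}

\begin{proof}
1) Use (\ref{cocycle}) to factor the operator along a reduced word for $w$. There is one rank one factor for each $\alpha>0$ with $w\alpha<0$, and it has $s=\la\lambda_0+\nu,\alpha^\vee\ra$ and $\eta=\chi\circ\alpha^\vee$. Since $\lambda_0$ is dominant, (E3) shows that this factor is holomorphic at $\nu=0$ unless $\alpha\in\Delta_1$. In that case $\la\nu,\alpha^\vee\ra$ clears its pole.

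2) Let $W_L$ be the Weyl group of the Levi subgroup $L$ of Section~\ref{sec:param}; it contains $W_0$ and fixes $\lambda_0$. Its elements change the signs only of roots orthogonal to $\lambda_0$. The same factorization thus shows that $M(x,\lambda,\chi')$ is holomorphic at $\lambda_0$ for all $x\in W_L$ and $\chi'\in W\chi$. By (\ref{cocycle}) it suffices to find the value for $u=w_\alpha$ with $\alpha\in\Delta_0$. Choose $x\in W_L$ such that $\beta=x\alpha$ is simple. Then $\la\lambda_0,\beta^\vee\ra=0$ and $(x\chi)\circ\beta^\vee=1$, so (\ref{cocycle}) and (E3) give
\[
M(w_\alpha,\lambda_0,\chi)\ =\ M(x,\lambda_0,\chi)^{-1}\,M(w_\beta,\lambda_0,x\chi)\,M(x,\lambda_0,\chi)\ =\ -1 .
\]

3) Take $f^\infty=\otimes f_p$, where $f_p|_{K_p}=1$ for odd $p$ and $A_2(B^*|B)f_2\ne0$. Extend all vectors to flat families, and let $g=(g_\infty,g_2,1,1,\ldots)$. By the Gindikin--Karpelevich formula at the odd primes, $[M(w_*,\lambda,\chi)(\varphi\otimes f^\infty)](w_*g)$ equals
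\[
[A_\infty(B^*|B)\varphi](g_\infty)\cdot[A_2(B^*|B)f_2](g_2)\cdot
\prod_{\la\lambda_0,\alpha^\vee\ra>0}
\frac{L^{\rm odd}(\la\lambda,\alpha^\vee\ra,\chi\circ\alpha^\vee)}{L^{\rm odd}(\la\lambda,\alpha^\vee\ra+1,\chi\circ\alpha^\vee)},
\]
where $L^{\rm odd}(s,1)=(1-2^{-s})\zeta(s)$ and $L^{\rm odd}(s,\xi)=1-3^{-s}+5^{-s}-\cdots$. This alternating series is positive for real $s>0$, as is $(1-2^{1-s})\zeta(s)=1-2^{-s}+3^{-s}-\cdots$. So neither $L$-function vanishes for $s>0$, and the only pole is the simple pole of $\zeta$ at $1$. At $\lambda=\lambda_0+\nu$, the product over $\alpha$ multiplied by $q(\nu)$ therefore has a finite nonzero limit as $\nu\to0$. The two local integrals are holomorphic near $\lambda_0$, and the assertion follows.
\end{proof}

\section{Square integrability}\label{sec:L2}

Let $\Delta_0^+$ be the set of positive roots in $\Delta_0$, and let $d=\#\Delta_0^+$. For a function $F$ holomorphic near $0\in\fa_\C^*$, put
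\begin{equation}\label{Ddef}
DF\ =\ \Big(\prod_{\alpha\in\Delta_0^+}\partial_\alpha\Big)F\,\Big|_{\nu=0},
\end{equation}
where $\partial_\alpha$ is the derivative in the direction $\alpha$. The product of the roots in $\Delta_0^+$ transforms under $W_0$ by the sign character, so $D(F\circ u)=\sgn(u)DF$ for $u\in W_0$. The next lemma is the main point of the proof.

\begin{lem}\label{lem:key}
If $w\in W$ and $w\lambda_0$ is not negative, then $D(q_w^+F)=0$ for every $F$ holomorphic near $0$.
\end{lem}

\begin{proof}
Let $\mathcal I$ be the ideal of polynomials on $\fa^*_\C$ generated by the $W_0$-invariant polynomials $p$ with $p(0)=0$. For such $p$ we have $D(pF)=D(pF')$, where $F'=|W_0|^{-1}\sum_{u\in W_0}\sgn(u)F\circ u$. The function $F'$ vanishes on the $d$ reflecting hyperplanes of $W_0$. Hence $pF'$ vanishes to order greater than $d$ at $0$, and $D(pF)=0$. It is therefore enough to prove that
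\[
q_w^+\notin\mathcal I\quad\Longrightarrow\quad w\lambda_0\text{ is negative}.
\]

Let $G_0^\vee$ be the identity component of the centralizer of $\sigma$ and $h$ in $G^\vee$. It is reductive, with maximal torus $T^\vee$ and Weyl group $W_0$. It acts on
\[
V\ =\ \{X\in\Lie G^\vee\ :\ \Ad(\sigma)X=X,\ [h,X]=2X\}.
\]
This space contains $e$, and is the sum of the root spaces for the $\alpha^\vee$ with $\alpha\in\Delta_1$. Let $B_w^\vee\supset T^\vee$ be the Borel subgroup of $G^\vee$ with roots $\{\alpha^\vee:w\alpha<0\}$. Then $B_0^\vee=B_w^\vee\cap G_0^\vee$ is a Borel subgroup of $G_0^\vee$, and it preserves $U=V\cap\Lie B_w^\vee$. The product of the weights of $T^\vee$ on $V/U$ is $q_w^+$.

Sending a character of $T^\vee$ to the first Chern class of the associated line bundle defines a ring homomorphism from the polynomials on $\fa^*_\C$ to $H^*(G_0^\vee/B_0^\vee,\C)$. By Borel's theorem \cite{Bo}, its kernel is $\mathcal I$. The vector bundle $G_0^\vee\times_{B_0^\vee}(V/U)$ is filtered by the line bundles associated with the weights of $V/U$, so its top Chern class is the image of $q_w^+$. If $q_w^+\notin\mathcal I$, this class is nonzero, and every section of the bundle has a zero. Applying this to the section
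\[
gB_0^\vee\ \longmapsto\ [\,g,\ \Ad(g^{-1})e+U\,]
\]
gives $g\in G_0^\vee$ with $\Ad(g^{-1})e\in U$. Conjugating $\psi$ by $g^{-1}$ changes neither $\sigma$ nor $h$, so we may assume that $e\in U$.

Let $\varpi^\vee$ be a fundamental coweight, and choose $m>0$ with $m\varpi^\vee$ in the coroot lattice. Then $-mw^{-1}\varpi^\vee$ is the highest weight, with respect to $B_w^\vee$, of an irreducible representation of $G^\vee$ of dimension greater than one. A highest weight vector $v$ satisfies
\[
ev=0,\qquad hv=-2m\la w\lambda_0,\varpi^\vee\ra\,v .
\]
The representation theory of $SL(2,\C)$ gives $\la w\lambda_0,\varpi^\vee\ra\le0$, with equality only if $\psi(SL(2,\C))$ fixes $v$. In the case of equality the whole image of $\psi$ preserves the line $\C v$, since $\sigma\in T^\vee$. The stabilizer of this line is a proper parabolic subgroup. The image of $\psi$ is reductive, and by Mostow's theorem \cite{Mos} a reductive subgroup of a complex algebraic group, connected or not, lies in a Levi factor. This is impossible because $\psi$ is distinguished. Hence $\la w\lambda_0,\varpi^\vee\ra<0$ for every $\varpi^\vee$.
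\end{proof}

By part 1) of Lemma~\ref{lem:int}, the polynomial $q$ in (\ref{qdef}) satisfies the hypothesis of (E1). For a section $f$ we may thus define
\begin{equation}\label{Edef}
\cE(f)(g)\ =\ D\big[\,q(\nu)\,E(f_\nu,g)\,\big].
\end{equation}
By (E1), $\cE$ is a $(\fg,K_\infty)$-homomorphism from sections to automorphic forms concentrated on $B$. For $z\in Z(\A)$, the function $\nu\mapsto|z|^{\lambda_0+\rho+\nu}$ is identically $1$ on the span of $\Delta$, and $D$ differentiates only along this span. So $\cE(f)$ has the unitary central character $\chi|_{Z(\A)}$.

\begin{prop}\label{prop:L2}
For every section $f$, the form $\cE(f)$ is square integrable on $Z(\A)G(\Q)\bs G(\A)$.
\end{prop}

\begin{proof}
By (\ref{const}), the constant term of $\cE(f)$ at $tk\in T(\A)K$ is
\begin{equation}\label{constE}
\sum_{w\in W}(w\chi)(t)\,|t|^{w\lambda_0+\rho}\,C_w(\log|t|,k),
\end{equation}
where
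\begin{equation}\label{Cw}
C_w(H,k)\ =\ D\Big[\,e^{\la w\nu,H\ra}\,q(\nu)\,[M(w,\lambda_0+\nu,\chi)f_\nu](k)\Big]
\end{equation}
is a polynomial in $H\in\fa$ of degree at most $d$. By part 1) of Lemma~\ref{lem:int}, the function to which $D$ is applied is $q_w^+$ times a holomorphic function. Lemma~\ref{lem:key} shows that $C_w=0$ unless $w\lambda_0$ is negative. Now apply (E2).
\end{proof}

\section{Proof of Theorem~\ref{thm:J}}\label{sec:proof}

It remains to recover $J(\psi)$ from the image of $\cE$. We first show that, for every section $f$,
\begin{equation}\label{kernel}
\cE(f)=0\quad\Longrightarrow\quad Rf_0=0 ,
\end{equation}
where $R$ is the operator of Lemma~\ref{lem:int}.

Suppose that $\cE(f)=0$, so that (\ref{constE}) vanishes. Distinct characters of $T(\A)$ are linearly independent over the polynomials in $\log|t|$. By (\ref{stab}), the terms with the same character as the term $w=w_*$ are those with $w\in w_*W_0$. Hence
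\begin{equation}\label{cosetsum}
\sum_{u\in W_0}C_{w_*u}(H,k)\ =\ 0\qquad\text{for all }H\in\fa,\ k\in K.
\end{equation}
Consider the part of $C_{w_*u}$ of degree $d$ in $H$. It arises when all $d$ derivatives in (\ref{Cw}) fall on the exponential, which produces the factor
\[
\prod_{\alpha\in\Delta_0^+}\la w_*u\alpha,H\ra\ =\ \sgn(u)\prod_{\alpha\in\Delta_0^+}\la w_*\alpha,H\ra .
\]
The rest of (\ref{Cw}) is then evaluated at $\nu=0$. By (\ref{cocycle}) and the $W_0$-invariance of $q$,
\[
q(\nu)\,M(w_*u,\lambda_0+\nu,\chi)\ =\ \big(q(u\nu)\,M(w_*,\lambda_0+u\nu,\chi)\big)\,M(u,\lambda_0+\nu,\chi),
\]
and by part 2) of Lemma~\ref{lem:int} this has the value $\sgn(u)R$ at $\nu=0$. The two signs cancel, so the part of (\ref{cosetsum}) of degree $d$ reads
\[
|W_0|\cdot\prod_{\alpha\in\Delta_0^+}\la w_*\alpha,H\ra\cdot[Rf_0](k)\ =\ 0 .
\]
This proves (\ref{kernel}).

Now let $f^\infty_\nu$ be the flat family through the vector $f^\infty$ of Lemma~\ref{lem:int}, and let $\cF$ be the $(\fg,K_\infty)$-module of all sections of the form $\varphi_\nu\otimes f_\nu^\infty$. The map
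\[
\cF\ \longrightarrow\ J(\psi),\qquad \varphi_\nu\otimes f^\infty_\nu\ \longmapsto\ A_\infty(B^*|B)\varphi_0,
\]
is a surjective homomorphism. By (\ref{kernel}) and part 3) of Lemma~\ref{lem:int}, it vanishes on the kernel of $\cE$. Thus $J(\psi)$ is a quotient of $\cE(\cF)$.

By Proposition~\ref{prop:L2}, the elements of $\cE(\cF)$ and all their derivatives are square integrable, so the $L^2$ inner product is an invariant positive definite form on $\cE(\cF)$. Choose a finitely generated submodule $Y\subset\cE(\cF)$ that maps onto $J(\psi)$. Being generated by finitely many automorphic forms, $Y$ is admissible. The orthogonal complement in $Y$ of the kernel of $Y\to J(\psi)$ is therefore a submodule isomorphic to $J(\psi)$. Hence $J(\psi)$ is unitarizable, which proves Theorem~\ref{thm:J} and with it Theorem~\ref{thm:main}. \qed

\bigskip
\noindent{\bf Remarks:}

1) The construction accounts for the pole orders computed in \cite{HM}. Let $r$ be the semisimple rank of $G$. The map $\operatorname{ad}e:\Lie G_0^\vee\to V$ is surjective, and its kernel is the Lie algebra of the centralizer of $\psi$, which is central because $\psi$ is distinguished. Hence $\deg q=\dim V=r+2d$, and (\ref{Edef}) involves only the part of $E(f_\nu,\cdot)$ that is homogeneous of degree $d-\deg q=-r-d$ in $\nu$. This agrees with the values of $m$ in the final table of \cite{HM}, where $d$ is the number of $A_1$ factors listed.

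2) The argument concerns only the Langlands elements. For the other members of the unipotent packets, the proofs collected in \cite{AIMV} are still needed.

\end{document}
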